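\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\exc}{\operatorname{exc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp asymptotics for shortest path lengths\\ in the Poisson cylinder set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poisson cylinder set is the union of the unit tubes around the lines of a stationary and isotropic Poisson line process in $\R^d$, $d\ge3$. The length of the shortest path inside this set between two points at distance $R$ is known to exceed $R$ by at most $R^{1/2+\varepsilon}$. We determine the true order of this excess. For every intensity it equals, up to powers of $\log R$,
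\[
\exp\Big(\sqrt{\tfrac{2d-5}{d-1}\,\log 2\,\log R}\,\Big).
\]
The upper bound holds simultaneously for all pairs of points in a ball. The lower bound holds even for paths to a hyperplane, and even if paths may leave the set at a lower speed. As consequences, we obtain the order of the surface fluctuations in the shape theorem and show that shortest paths have wandering exponent $1/2$.

\medskip\noindent
{\it AMS subject classification}: 60D05, 60K35, 60G55
\end{abstract}

\section{Introduction}

Shortest paths are studied in a spatial network made of randomly placed straight tubes. The axes of the tubes form a Poisson line process in $\R^d$, where $d\ge3$, and each tube has radius one. Their union is the Poisson cylinder set of \cite{TW}, which is connected for every intensity \cite{BT}. We are interested in the excess of the shortest path length inside this set over the Euclidean distance $R$ between the endpoints.

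For planar networks much is known. Voss, Gloaguen and Schmidt \cite{VGS} showed that, for a large class of isotropic tessellations, shortest path lengths are asymptotically a constant multiple of Euclidean distances, and that this constant is $1$ for Poisson lines. For Poisson lines in the plane the mean excess has order $\log R$, see \cite{AK,Ken11}. In higher dimensions the lines are skew, and changing between two of them is much harder. Hil\'ario, Li and Panov \cite{HLP} proved that the constant is still $1$ for the cylinder set, and that the excess is $O(R^{1/2+\varepsilon})$ for each $\varepsilon>0$. The true order of these surface fluctuations was left open. To our knowledge, no better upper bound and no lower bound tending to infinity has been available.

Theorems~\ref{thm.up} and \ref{thm.low} settle this problem. The excess is smaller than every power of $R$ and larger than every power of $\log R$. Up to logarithmic factors it equals $\exp(\kappa_d\sqrt{\log R})$, with an explicit constant $\kappa_d$ that depends only on the dimension.

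Our argument has some resemblance to the method of \cite{VGS}. There the network is examined through its section with a test line. Palm calculus and integral geometry weight the section points according to their intersection angles, and paths between section points are concatenated by subadditivity. We let each line of the network that is almost parallel to the direction of travel serve as a test line in turn. Instead of the lines that intersect it, we count those that can be reached from it within a given excess. An angular factor then couples different scales, and concatenating paths leads to a recursion over slopes.

Some ideas come from earlier work. Combining a long, well-directed cylinder with local connections is the strategy of \cite{HLP}. Binary hierarchies of connections are used in \cite{Bis} for long-range percolation and in \cite{Ken17} for Poisson lines with speed limits. Splitting a path at a dominant edge to obtain a self-bounding inequality is a technique from long-range growth models \cite{CD,HF}, where the scale $\exp(c\sqrt{\log R})$ occurs at one critical parameter value.

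Section~\ref{sec.model} describes the model, and Section~\ref{sec.main} states the main results. They are proved in Sections~\ref{sec.up} and \ref{sec.low}, with two lemmas deferred to the Appendix. Section~\ref{sec.app} applies them to the shape theorem and to the wandering of shortest paths. Section~\ref{sec.con} lists some remaining questions.

\section{Stochastic modelling of cylinder networks}\label{sec.model}

Throughout, $d\ge3$ and $k=d-1$. We write $B(x,r)$ for the closed ball in $\R^d$ and $B(r)=B(o,r)$. Constants $c,C>0$ depend only on $d$ and on the parameters $u,\alpha$ introduced below, and may change from line to line. The number $R$ is always assumed to be sufficiently large. An event holds \emph{with overwhelming probability} if its complement has probability $O(R^{-A})$ for every $A>0$.

\subsection{Poisson cylinders}

Let $\mu$ be the motion-invariant measure on the lines of $\R^d$. Under $\mu$ the direction is uniform, and the position is given by Lebesgue measure on the orthogonal complement of the direction. For $u>0$, let $\Pi$ be a Poisson process with intensity measure $u\mu$. The cylinder around a line consists of the points at distance at most $1$ from it, and $\cC$ is the union of the cylinders around the lines of $\Pi$.

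By $[x]$ we denote a point of $\cC$ closest to $x$. A ball of radius $\frac12\log R$ is missed by all lines with probability at most $\exp(-c\log^2R)$. Hence, with overwhelming probability,
\begin{equation}\label{dense}
|[x]-x|\le\log R\qquad\text{for all }x\in B(2R).
\end{equation}

\subsection{Shortest paths}

Fix $\alpha\in(1,\infty]$. The passage time $T(\Gamma)$ of a rectifiable path $\Gamma$ is its length inside $\cC$ plus $\alpha$ times its length outside $\cC$. Let $D(p,q)$ be the infimum of $T(\Gamma)$ over all paths from $p$ to $q$. For $\alpha=\infty$ this is the internal distance of $\cC$ studied in \cite{HLP}. For $\alpha<\infty$ the cylinders are fast roads in a slower medium.

\subsection{Sections along a test line}\label{sub.sec}

Given a unit vector $e$, write $x=(z,w)\in\R\times\R^k$, where $z=z(x)=x\cdot e$ is the \emph{height} and $w=w(x)$ is the transversal position. The \emph{excess} of a path from $p$ to $q$ is
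\[
\exc(\Gamma)=T(\Gamma)-\big(z(q)-z(p)\big).
\]
It is nonnegative and additive under concatenation. For a path of length at most $L$,
\begin{equation}\label{quad}
\exc(\Gamma)\ge|q-p|-\big(z(q)-z(p)\big)\ge\frac{|w(q)-w(p)|^2}{2L}.
\end{equation}

A line that is not orthogonal to $e$ can be written as $\ell(z)=(z,a+bz)$ with $a,b\in\R^k$. We identify it with $(a,b)$ and call $|b|$ its \emph{slope}. Following a line of $\Pi$ upwards over a height $h$ has excess at most $h|b|^2/2$.

In these coordinates $\mu$ has density proportional to $(1+|b|^2)^{-(d+1)/2}$. Thus $\mu\le C\,da\,db$, and $\mu\ge c\,da\,db$ for slopes at most $1$. If $w_1,w_2$ are the transversal positions of a line at heights $z_1<z_2$, then
\begin{equation}\label{twopoint}
da\,db=(z_2-z_1)^{-k}\,dw_1\,dw_2.
\end{equation}
Finally, let $\ell=(a,b)$ have slope at most $\theta$, let $|b'|\le\theta$, and let $I$ be an interval. Writing $\ell'=(a',b')$, we have
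\begin{equation}\label{sine}
\operatorname{vol}\big\{a':\,|\ell'(z)-\ell(z)|\le r\text{ for some }z\in I\big\}\le Cr^{k-1}(r+\theta|I|).
\end{equation}
Indeed, this set is the $r$-neighbourhood of a segment of length $|b-b'||I|$. The factor $\theta$ corresponds to the sine of the intersection angle in the planar case.

\section{Limit theorems for the excess path length}\label{sec.main}

Put
\[
\kappa_d=\sqrt{\frac{2d-5}{d-1}\,\log2}=\sqrt{\frac{2k-3}{k}\,\log 2},\qquad f(R)=\exp\big(\kappa_d\sqrt{\log R}\,\big).
\]

\subsection{Scaling properties}

The following heuristic explains the function $f$. It is not used in the proofs.

For small slopes, a segment has excess about $|\Delta w|^2/(2\Delta z)$. This expression and the measure $da\,db$ are invariant under $(z,w)\mapsto(c^2z,cw)$. So lines of slope $\theta$ are about $1/\theta$ apart, and they can be followed over a height $\theta^{-2}$ with an excess of order one. To reach height $R$ cheaply, a path has to get onto a line of slope about $R^{-1/2}$.

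Suppose that a path must change between two lines of slope $\theta$ at distance $y$. By spending an excess $E$ on a steeper third line, it can replace this change by two new ones. For each of them, the quantity $y^{2k-2}\theta$ is smaller by a factor $E^k$, and each receives half of the remaining budget. Starting from $E\approx2^n$, the total reduction is about $2^{kn^2/2}$. The initial value, for $y=1/\theta=R^{1/2}$, is $R^{(2k-3)/2}$. The two agree when $2^n=f(R)$.

\subsection{Uniform upper bound}

\begin{thm}\label{thm.up}
Let $d\ge3$, $u>0$ and $\alpha\in(1,\infty]$. There is a constant $C$ such that, with overwhelming probability,
\[
D(p,q)\le|p-q|+(\log R)^Cf(R)\qquad\text{for all }p,q\in\cC\cap B(R).
\]
\end{thm}

The proof has three parts. Lemma~\ref{lem.local} provides connections over short distances. Lemma~\ref{lem.split} carries out one step of the reduction described above. Iterating this step, we join a sequence of lines that leads from $p$ to $q$.

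\subsection{Lower bound for paths to a hyperplane}

\begin{thm}\label{thm.low}
Let $d\ge3$, $u>0$ and $\alpha\in(1,\infty]$, and let $e$ be a unit vector. There is a constant $C$ such that, for large $R$, the following holds with probability at least $1-\exp(-\sqrt{\log R})$. Every path $\Gamma$ from $B(\log R)$ to the hyperplane $\{x:x\cdot e=R\}$ satisfies
\[
T(\Gamma)\ge R+(\log R)^{-C}f(R).
\]
\end{thm}

Here we first replace a path of small excess by a chain of nearly parallel lines (Lemma~\ref{lem.chain}). Then we bound the measure of the lines that such chains can reach from a test line (Lemma~\ref{lem.cross}). This measure turns out to be too small for a line of slope about $R^{-1/2}$ to be found.

\section{Proof of Theorem~\ref{thm.up}}\label{sec.up}

It suffices to treat $\alpha=\infty$. Put $Q=(\log R)^{2d}$ and $E_m=2^mQ$.

\subsection{Connections over short distances}

\begin{lem}\label{lem.local}
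With overwhelming probability, $D(p,q)\le C(|p-q|+Q)$ for all $p,q\in\cC\cap B(R^2)$.
\end{lem}

The proof is given in Appendix~\ref{app.local}.

\subsection{Changing between two lines}

Fix a direction $e$. A \emph{junction of order} $m\ge0$ is a tuple $(\ell,\ell',z,y,\theta)$, where $\ell,\ell'$ are lines of slope at most $\theta\le1$ with $y\le|\ell(z)-\ell'(z)|\le2y$, and
\begin{equation}\label{junction}
\frac1{E_m}\le y\theta\le\frac{E_m}{200},\qquad y^{2k-2}\theta\le2^{km(m+1)/2}.
\end{equation}
Its \emph{window} is the interval $I=[z-y/(8\theta),\,z+y/(8\theta)]$. The junction is \emph{terminal} if $y\le E_m$. Junctions of order $0$ are terminal, since (\ref{junction}) then gives $y^{2k-3}\le E_0$.

\begin{lem}\label{lem.split}
Let $(\ell,\ell',z,y,\theta)$ be a non-terminal junction of order $m$. Then there are numbers $\phi$ and $y'\le y$, and a set $\mathcal L$ of lines with $\mu(\mathcal L)\ge cQ$, with the following property. For each $\ell''\in\mathcal L$ there are heights $z_1<z_2\le z_1+12E_m/\phi^2$ such that
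\[
(\ell,\ell'',z_1,y',\phi)\quad\text{and}\quad(\ell'',\ell',z_2,y',\phi)
\]
are junctions of order $m-1$, whose windows are disjoint and contained in $I$.
\end{lem}

\begin{proof}
Write $E=E_m$. Define $\phi=E/y$, so that $200\,\theta\le\phi<1$, and define $y'$ by
\begin{equation}\label{yprime}
\Big(\frac{y'}{y}\Big)^{2k-2}=\frac{\theta}{\phi}\,\frac{Q}{E^k}.
\end{equation}
The right-hand side is at most $1/Q$, so $y'\le y/400$. Hence $y'\phi\le E_{m-1}/200$. Moreover,
\[
(y')^{2k-2}\phi=y^{2k-2}\theta\,QE^{-k}\le2^{km(m+1)/2}\,2^{-km}=2^{k(m-1)m/2}
\]
and
\[
(y'\phi)^{2k-2}=QE^{k-3}y\theta\ge QE^{-2}\ge(2/E)^{2k-2}.
\]
So $(y',\phi)$ satisfies (\ref{junction}) with $m-1$ in place of $m$.

Put $\tau=6y/\phi=6E/\phi^2$, and consider the pairs $(z_1,z_2)$ with
\[
z-\frac{y}{16\theta}\le z_1\le z,\qquad\tau\le z_2-z_1\le2\tau.
\]
The intervals of radius $y'/(8\phi)$ around $z_1$ and $z_2$ are disjoint. They lie in $I$ because $\phi\ge200\,\theta$. Let $\mathcal L(z_1,z_2)$ consist of the lines $\ell''$ for which both $|\ell''(z_1)-\ell(z_1)|$ and $|\ell''(z_2)-\ell'(z_2)|$ belong to $[y',2y']$. Let $\mathcal L$ be the union of these sets.

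At all heights in $I$, the distance between $\ell$ and $\ell'$ lies in $[3y/4,9y/4]$. Thus, for $\ell''\in\mathcal L(z_1,z_2)$, each of $\ell''-\ell$ and $\ell''-\ell'$ changes between the heights $z_1$ and $z_2$ by a vector whose length lies in $[y/2,3y]$. Therefore
\[
\phi/24\le|b''-b|\le\phi/2,\qquad\phi/24\le|b''-b'|\le\phi/2.
\]
In particular, $\ell''$ has slope at most $\phi$, and the two tuples are junctions of order $m-1$.

By (\ref{twopoint}), $\mu(\mathcal L(z_1,z_2))\ge c(y')^{2k}\tau^{-k}$. By the lower bounds on the relative slopes, the pairs $(z_1,z_2)$ for which a given line belongs to $\mathcal L(z_1,z_2)$ fill an area of at most $(96y'/\phi)^2$. Fubini's theorem and (\ref{yprime}) give
\[
\mu(\mathcal L)\ge c\,\frac{y\tau}{\theta}\,\frac{(y')^{2k}}{\tau^k}\Big(\frac{\phi}{y'}\Big)^2
=c\,\frac\phi\theta\,E^k\Big(\frac{y'}y\Big)^{2k-2}=cQ.\qedhere
\]
\end{proof}

\subsection{Concatenation along the test line}

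Let $n=\big\lceil\sqrt{(2k-3)k^{-1}\log_2R}\,\big\rceil$, so that $f(R)\le2^n\le2f(R)$. Split $\Pi$ into independent Poisson processes $\Pi_1,\dots,\Pi_{n+1}$ of equal intensity. Fix $x,x'\in\Z^d\cap B(2R)$ with $r=|x-x'|\ge2Q^3$, and choose coordinates in which $x=(0,0)$ and $x'=(r,0)$.

\medskip\noindent{\bf The main lines.}
Let $z_0<\dots<z_N$ be the numbers $r2^{-j}$ and $r-r2^{-j}$, where $j\ge1$ and $r2^{-j}\ge Q^3/2$. Then $N\le C\log R$. Put
\[
h_i=\min\{z_i,r-z_i\},\qquad y_i=Q\sqrt{h_i},\qquad\theta_i=5Q/\sqrt{h_i}\le1.
\]
The intervals adjacent to $z_i$ have lengths between $h_i/2$ and $h_i$.

Fix a unit vector $v\in\R^k$. For $1\le i\le N$, choose a line $\ell_i\in\Pi_{n+1}$ whose transversal position is within $y_{i-1}/8$ of $\frac34y_{i-1}v$ at height $z_{i-1}$, and within $y_i/8$ of $-\frac34y_iv$ at height $z_i$. Such lines have slope at most $\min\{\theta_{i-1},\theta_i\}$. By (\ref{twopoint}) they form a set of measure at least $cQ^{2k}$.

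For $1\le i<N$, the tuple $(\ell_i,\ell_{i+1},z_i,y_i,\theta_i)$ is a junction of order $n$. Indeed, $y_i\theta_i=5Q^2$ and
\[
y_i^{2k-2}\theta_i\le5Q^{2k-1}(2R)^{k-3/2}\le2^{kn/2}\,2^{kn^2/2}.
\]
The window of this junction has radius $h_i/40$, so these windows are disjoint.

\medskip\noindent{\bf The connecting lines.}
For $m=n,n-1,\dots,1$ and each non-terminal junction of order $m$ obtained so far, choose a line of $\Pi_m$ from the set $\mathcal L$ of Lemma~\ref{lem.split}. This produces two junctions of order $m-1$.

The set $\mathcal L$ is determined by $\Pi_{m+1},\dots,\Pi_{n+1}$. So each choice, including that of a main line, fails with conditional probability at most $\exp(-cQ/(n+1))$. Taken over all pairs $x,x'$, there are at most $CR^{2d}2^n\log R$ choices. Hence all of them succeed with overwhelming probability. We assume this, together with the conclusion of Lemma~\ref{lem.local}.

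All chosen lines have slope at most $1$, and each connecting line passes within $R$ of a line of its junction at some height in $[0,r]$. By induction, at heights in $[0,r]$ all of them stay inside $B(C(n+1)R)\subset B(R^2)$.

\medskip\noindent{\bf The excess.}
We claim that each of our junctions of order $m$ can be crossed, from $\ell(\min I)$ to $\ell'(\max I)$, by a path in $\cC$ of excess at most $C_1(m+1)E_m$. Here $C_1\ge7$ is a constant.

The parts of the path that follow $\ell$ or $\ell'$ inside the window contribute at most $|I|\theta^2/2\le E_m$. In a terminal junction we pass from $\ell(z)$ to $\ell'(z)$ by Lemma~\ref{lem.local}, with excess at most $C(2y+Q)\le CE_m$. In a non-terminal junction we cross the two junctions of order $m-1$ and follow $\ell''$ between them. By induction, the total excess is at most
\[
E_m+6E_m+2C_1mE_{m-1}\le C_1(m+1)E_m.
\]
This proves the claim.

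Following $\ell_i$ between the heights $z_{i-1}$ and $z_i$ has excess at most $CQ^2$. Thus there is a path in $\cC$ from $\ell_1(z_0)$ to $\ell_N(z_N)$ of length at most
\[
r+CN\big(Q^2+(n+1)E_n\big)\le r+(\log R)^Cf(R).
\]
Its endpoints are within $2Q^3$ of $x$ and $x'$, respectively.

Now let $p,q\in\cC\cap B(R)$, with nearest lattice points $x,x'$. If $|x-x'|<2Q^3$, the assertion follows from Lemma~\ref{lem.local}. Otherwise we use that lemma to attach $p$ and $q$ to the path above, which adds a length of at most $CQ^3$. This proves Theorem~\ref{thm.up}.\qed

\section{Proof of Theorem~\ref{thm.low}}\label{sec.low}

\subsection{Chains of nearly parallel lines}

Let $\phi_0$ be the largest power of $2$ not exceeding $(\log R)^{-2k-2}$. Let $\Theta$ be the set of powers of $2$ in $[R^{-1/2},\phi_0]$, so that $|\Theta|\le\log R$. A line, or its cylinder, is \emph{shallow} if its slope is at most $\phi_0$, and \emph{steep} otherwise. The \emph{class} $\theta(\ell)$ of a shallow line is the least element of $\Theta$ that is at least its slope.

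Let $P=(\log R)^{C_2}$, where the constant $C_2\ge1$ is fixed by Lemma~\ref{lem.chain} below, and let $n\ge1$ be real. A \emph{chain of charge $n$} from $p$ to $q$ consists of
\begin{itemize}
\item distinct shallow lines $\ell_1,\dots,\ell_N\in\Pi$, where $N\ge0$,
\item points $p_i,q_i\in\ell_i$, and
\item numbers $m_0,\dots,m_N,n_1,\dots,n_N\ge1$ with sum at most $n$,
\end{itemize}
such that, with $q_0=p$ and $p_{N+1}=q$,
\begin{equation}\label{chain}
|p_{i+1}-q_i|\le Pm_i\quad(0\le i\le N),\qquad
|z(q_i)-z(p_i)|\le\frac{Pn_i}{\theta(\ell_i)^2}\quad(1\le i\le N).
\end{equation}
For $\phi\le1$, we call it a \emph{$\phi$-chain} if all its lines have class at least $\phi$. Summing (\ref{chain}), we see that a $\phi$-chain satisfies
\begin{equation}\label{range}
|z(q)-z(p)|\le Pn/\phi^2,\qquad|w(q)-w(p)|\le Pn/\phi.
\end{equation}

\begin{lem}\label{lem.chain}
If $C_2$ is large enough, the following holds with overwhelming probability. Let $1\le t\le\sqrt R$, and let $\Gamma$ be a path from $B(\log R)$ to $\{z=R\}$ with $T(\Gamma)\le R+t$. Then there is a chain of charge $Pt$ from $o$ to a point of height $R$, all of whose lines pass within distance $1$ of $\Gamma$.
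\end{lem}

The proof is given in Appendix~\ref{app.chain}.

\subsection{Lines that can be reached from a test line}

For deterministic lines $\ell,\ell'$ and a compact interval $I$, let $F(\ell,I,\ell';\theta,n)$ be the event that there is a $\theta$-chain of charge $n$ from a point of $\ell$ with height in $I$ to a point of $\ell'$. Put
\[
\varepsilon=\frac1{\log R},\qquad\beta=\frac{1+\varepsilon}2,\qquad
A(n)=\exp\Big(\frac{k\log^2(P^6n)}{4\log(1/\beta)}\Big).
\]
The function $\log A$ is increasing and concave on $[1,\infty)$. Expanding the square gives, for $n\ge1$,
\begin{equation}\label{Aprop}
A(\beta n)\le C(P^6n)^{-k/2}A(n),\qquad A(n)\ge P^{k+3}n^{k-1}.
\end{equation}

\begin{lem}\label{lem.cross}
Let $\theta\in\Theta$ and $n\ge1$. Let $\ell$ have slope at most $\theta$, let $|b'|\le\theta$, and let $|I|\ge n/\theta^2$. Then
\begin{equation}\label{cross}
\int_{\R^k}\Prob\big(F(\ell,I,(a',b');\theta,n)\big)\,da'\le|I|\,\theta^{1/2}A(n).
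\end{equation}
\end{lem}

\begin{proof}
We use induction on $\lfloor n\rfloor$. For $\phi\in\Theta$ with $\phi\ge\theta$, let $V_\phi$ be the integral in (\ref{cross}) when only chains whose least class equals $\phi$ are admitted. Let $V_1$ be the integral for chains with $N=0$. If $n<3$, only $V_1$ occurs, and the induction hypothesis is not needed.

\medskip\noindent{\bf A geometric bound.}
Suppose that a chain counted by $V_\phi$ starts at $\ell(z)$ and ends on $\ell'=(a',b')$. By (\ref{range}) and $|b'|\le\phi$, we have $|\ell'(z)-\ell(z)|\le2Pn/\phi$. Since $n/\phi\le n/\theta\le\theta|I|$, formula (\ref{sine}) gives
\begin{equation}\label{geom}
V_\phi\le CP^k\,(n/\phi)^{k-1}\,\theta|I|.
\end{equation}
This includes the case $\phi=1$.

\medskip\noindent{\bf A product bound.}
Now let $\phi\in\Theta$. Split a chain counted by $V_\phi$ at one of its lines $\ell''$ of class $\phi$. We obtain a $\phi$-chain from $\ell$ to $\ell''$ and a $\phi$-chain from $\ell''$ to $\ell'$. They use disjoint subsets of $\Pi\setminus\{\ell''\}$, and they have charges $s,s'\ge1$ with $s+s'\le n-1$.

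Choose $j\le\lceil1/\varepsilon\rceil$ with $(j-1)\varepsilon n<s\le j\varepsilon n$, and put
\[
s_j=\min\{j\varepsilon n,\,n-1\},\qquad s_j'=\min\{n-(j-1)\varepsilon n,\,n-1\}.
\]
Then $1\le s\le s_j$, $1\le s'\le s_j'$ and $s_j+s_j'\le2\beta n$. By concavity,
\[
A(s_j)A(s_j')\le A(\beta n)^2.
\]

Cover $I$ by at most $2|I|\phi^2/n$ intervals $I'$ of length $n/\phi^2$. If the first chain starts at a height in $I'$, then by (\ref{range}) the second one starts at a height in the $(Pn/\phi^2)$-neighbourhood $I''$ of $I'$. This interval has length at most $3Pn/\phi^2$. The Mecke formula and the BK inequality (Appendix~\ref{app.back}) show that the contribution of a given pair $(I',j)$ to $V_\phi$ is at most
\[
C\int_{|b''|\le\phi}\int_{\R^k}\Prob\big(F(\ell,I',\ell'';\phi,s_j)\big)
\int_{\R^k}\Prob\big(F(\ell'',I'',\ell';\phi,s_j')\big)\,da'\,da''\,db''.
\]
The lines $\ell,\ell',\ell''$ all have slope at most $\phi$, and $s_j,s_j'\le n-1$. So the induction hypothesis applies to both inner integrals, and the expression is at most
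\[
C\phi^k\cdot\frac n{\phi^2}\,\phi^{1/2}A(s_j)\cdot\frac{Pn}{\phi^2}\,\phi^{1/2}A(s_j').
\]
Summing over $I'$ and $j$, and using $1/\varepsilon\le P$, we get
\begin{equation}\label{prod}
V_\phi\le CP^2\,n\,\phi^{k-1}|I|\,A(\beta n)^2.
\end{equation}

\medskip\noindent{\bf Combining the two bounds.}
In the geometric mean of (\ref{geom}) and (\ref{prod}), the powers of $\phi$ cancel:
\[
V_\phi\le CP^{k/2+1}\,n^{k/2}A(\beta n)\,|I|\,\theta^{1/2}.
\]
We sum over the at most $P$ values of $\phi$ and add the bound (\ref{geom}) for $V_1$. The integral in (\ref{cross}) is then at most
\[
CP^{k+2}\big(n^{k-1}+n^{k/2}A(\beta n)\big)\,|I|\,\theta^{1/2}.
\]
By (\ref{Aprop}) and $3k\ge k+3$, this is at most $(C/P)A(n)|I|\theta^{1/2}$. The constant $C$ does not depend on $n$ or $R$, so the induction closes for large $R$.
\end{proof}

\subsection{Reaching a line of very small slope}

Put $t=f(R)/(P^7\log R)$ and $n=Pt$. By Lemma~\ref{lem.chain}, it suffices to show that a chain of charge $n$ from $o$ to height $R$ exists with probability at most $\frac12\exp(-\sqrt{\log R})$.

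By (\ref{range}), such a chain contains a line of class at most
\begin{equation}\label{thetastar}
\theta_*=\sqrt{Pn/R}.
\end{equation}
Let $\ell'$ be the first such line. If it is the first line of the chain, it passes within $Pn$ of $o$. The expected number of lines with slope at most $\theta_*$ that do so is at most $C(Pn\,\theta_*)^k$.

Otherwise, let $\ell$ be a line of least class among those preceding $\ell'$, and let $\phi>\theta_*$ be its class. By (\ref{range}), we have $|\ell(0)|\le2Pn/\phi$, and the chain leaves $\ell$ at a height in $I=[-Pn/\phi^2,Pn/\phi^2]$. Moreover, $F(\ell,I,\ell';\phi,n)$ occurs in $\Pi\setminus\{\ell,\ell'\}$. The possible lines $\ell$ have measure at most $C(Pn)^k$. By the Mecke formula and Lemma~\ref{lem.cross}, the expected number of such pairs $(\ell,\ell')$ is at most
\[
\sum_{\phi\in\Theta,\ \phi>\theta_*}C(Pn)^k\,\theta_*^k\,\frac{Pn}{\phi^2}\,\phi^{1/2}A(n)
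\le C(Pn)^{k+1}\,\theta_*^{k-3/2}A(n).
\]
Altogether, the probability in question is at most
\begin{equation}\label{final}
(Pn)^C\,R^{-(2k-3)/4}A(n).
\end{equation}

Now $\log(P^6n)=\kappa_d\sqrt{\log R}-\log\log R$ and $\log(1/\beta)=\log2-O(1/\log R)$. Since $k\kappa_d^2=(2k-3)\log2$, it follows that
\[
\log A(n)\le\frac{2k-3}4\,\log R-c\sqrt{\log R}\,\log\log R.
\]
Also $(Pn)^C\le\exp(C\sqrt{\log R})$. Hence (\ref{final}) is at most $\frac12\exp(-\sqrt{\log R})$ for large $R$. This proves Theorem~\ref{thm.low}.\qed

\section{Applications}\label{sec.app}

\subsection{Surface fluctuations in the shape theorem}

Let $\mathcal B(t)=\{q\in\cC:D([o],q)\le t\}$.

\begin{cor}\label{cor.shape}
Fix a unit vector $e$. There is a constant $C$ such that, with $f_\pm(t)=(\log t)^{\pm C}f(t)$, almost surely for all large $t$
\[
\cC\cap B\big(t-f_+(t)\big)\subset\mathcal B(t)\subset B\big(t+|[o]|\big)\cap\big\{x:x\cdot e\le t-f_-(t)\big\}
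\]
and
\[
f_-(t)\le D([o],[te])-t\le f_+(t).
\]
\end{cor}

\begin{proof}
By the Borel--Cantelli lemma, (\ref{dense}) and the conclusions of both theorems hold almost surely for all large powers $R$ of $2$. The first inclusion and the upper bound follow by taking $R\in[2t,4t)$. The inclusion in $B(t+|[o]|)$ is trivial.

For the other statements take $R\in(t/4,t/2]$. Split a path from $[o]$ to a point $q$ with $z(q)\ge R$ at its first visit to height $R$. Theorem~\ref{thm.low} then gives
\[
D([o],q)\ge z(q)+(\log R)^{-C}f(R).
\]
Since $f(4R)/f(R)\to1$, the assertions follow after enlarging $C$.
\end{proof}

By (\ref{dense}), the second inclusion shows that the error term in the first one is optimal up to powers of $\log t$. The corollary also holds conditionally on $o\in\cC$, which is the setting of \cite{HLP}, because this event has positive probability.

\subsection{Wandering of shortest paths}

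\begin{cor}\label{cor.wander}
Fix a unit vector $e$ and $0<\eta<1/2$. With probability tending to $1$ as $R\to\infty$, every path $\Gamma$ from $[o]$ to $[Re]$ with $T(\Gamma)\le D([o],[Re])+1$ has maximal distance between $R^{1/2-\eta}$ and $R^{1/2+\eta}$ from the segment joining $o$ and $Re$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor.shape}, $T(\Gamma)\le R+R^{o(1)}$. So $\Gamma$ lies in an ellipsoid with foci $[o]$ and $[Re]$ whose minor axes have length at most $R^{1/2+o(1)}$. This gives the upper bound.

Apply Lemma~\ref{lem.chain} and (\ref{thetastar}), with $R/2$ in place of $R$, to the part of $\Gamma$ before it reaches height $R/2$. They show that $\Gamma$ meets a cylinder of slope at most $\theta_*=R^{-1/2+o(1)}$. Put $r=R^{1/2-\eta}$. By (\ref{sine}), the lines of slope at most $\theta_*$ that come within $r+1$ of the segment have measure at most
\[
C\theta_*^k\,r^{k-1}(r+\theta_*R)=R^{-\eta(k-1)+o(1)}.
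\]
This tends to zero, which gives the lower bound.
\end{proof}

\section{Conclusion and outlook}\label{sec.con}

In every dimension $d\ge3$, the excess of shortest paths in the Poisson cylinder set has been determined up to logarithmic factors. The constant $\kappa_d$ depends neither on the intensity nor on the speed outside the cylinders. Thus Poisson lines remain very efficient as a transport network in higher dimensions, but the logarithmic excess of the planar case is lost.

Our arguments do not identify the correct power of $\log R$ in front of $f(R)$, and they do not show whether the excess is concentrated around a deterministic function. It would also be interesting to treat thickened Poisson flats of dimension $j<d/2$, which are again skew to one another.

\appendix

\section{Some mathematical background}\label{app.back}

We use two standard facts. The first is the multivariate Mecke formula, see \cite[Theorem~4.4]{LP}. For measurable $g\ge0$,
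\[
\mathbb E\sum_{\substack{\ell_1,\dots,\ell_j\in\Pi\\ \text{distinct}}}g\big(\ell_1,\dots,\ell_j,\Pi\setminus\{\ell_1,\dots,\ell_j\}\big)
=u^j\int\mathbb E\,g(\ell_1,\dots,\ell_j,\Pi)\,\mu^j\big(d(\ell_1,\dots,\ell_j)\big).
\]

The second is the BK inequality for marked Poisson processes \cite{vdB}. Let $F_1,F_2$ be increasing events that depend on the points in a bounded region. Then the probability that the process contains two disjoint subsets, one realizing $F_1$ and the other $F_2$, is at most $\Prob(F_1)\Prob(F_2)$.

The shallow lines $(a,b)$ of $\Pi$ form a homogeneous Poisson process of points $a\in\R^k$ with independent marks $b$. The events in Lemma~\ref{lem.cross} are increasing, and by (\ref{range}) they depend only on a bounded set of points $a$.

\section{Proof of Lemma~\ref{lem.local}}\label{app.local}

We may take $\alpha=\infty$. Put $\rho=\log^2R$, so that $Q=\rho^d$. Split $\Pi$ into independent halves $\Pi'$ and $\Pi''$. Let $\mathcal S$ be the family of segments with endpoints in $R^{-1}\Z^d\cap B(R^3)$. It has at most $R^C$ members, and it approximates every segment in $B(R^3/2)$ to within $1/4$.

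\medskip\noindent{\bf Steering towards a point.}
Let $S\in\mathcal S$ have length at least $\rho/2$, and let $v$ be a unit vector. The lines that pass within $1/2$ of $S$ and make an angle of at most $1/20$ with $v$ have measure at least $c\rho$. Indeed, each direction contributes at least $c\rho$ times the sine of its angle with $S$.

We take a union bound over $\mathcal S$ and a finite net of directions. With overwhelming probability, for every segment in $B(R^3/2)$ of length at least $\rho-1$ and every $v$, some line of $\Pi'$ passes within $3/4$ of the segment and makes an angle of at most $1/10$ with $v$. Assume that this holds.

Let $S_0=S\in\mathcal S$ lie in $B(2R^2)$, with length in $[\rho-1,\rho+1]$ and endpoint $p_0$. Let $x\in B(3R^2)$. Given $S_j$ and its endpoint $p_j$, choose a line of $\Pi'$ as above for the segment $S_j$ and the direction of $x-p_j$. Let $p_{j+1}$ be the point of this line closest to $x$, and let $S_{j+1}$ be a segment of this line with length $\rho$ and endpoint $p_{j+1}$. Then
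\[
|p_{j+1}-x|\le\tfrac1{10}|p_j-x|+\rho+2.
\]
So the distances to $x$ decrease geometrically as long as they exceed $2\rho$. Let $\pi(S,x)$ be the first $p_j$ with $j\ge1$ and $|p_j-x|\le2\rho$. This point depends only on $\Pi'$.

Suppose that a line of $\Pi$ passes within $1/4$ of every point of $S$. Then consecutive axes in the construction, starting with this line, are at distance at most $1$. Following them gives a path in $\cC$ from the part of this line near $S$ to $\pi(S,x)$, of length at most $C(|p_0-x|+\rho)$.

\medskip\noindent{\bf Hitting a given cylinder.}
Let $S'\in\mathcal S$ lie in $B(2R^2)$, with length in $[10Q,10Q+2]$. Choose $\lfloor Q\rfloor$ points $x_i\in S'$ at mutual distances at least $10$, and a unit vector $v$ orthogonal to $S'$. Put $\pi_i=\pi(S,x_i+10\rho v)$, and let $\mathcal L_i$ be the set of lines meeting both $B(\pi_i,1/2)$ and $B(x_i,1/2)$.

Since $8\rho\le|\pi_i-x_i|\le12\rho$, we have $\mu(\mathcal L_i)\ge c\rho^{1-d}$. The lines of $\mathcal L_i$ make an angle of at least $\pi/4$ with $S'$, so they miss $B(x_j,1/2)$ for $j\ne i$. Hence the sets $\mathcal L_i$ are disjoint, and their union has measure at least $c\rho$. Given $\Pi'$, this union contains a line of $\Pi''$ with probability at least $1-e^{-c\rho}$. With overwhelming probability, this is the case for all pairs $(S,S')$.

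Now let $p,q\in\cC\cap B(R^2)$. Choose $S$ to approximate a piece, near $p$, of the axis of a cylinder containing $p$. Choose $S'$ in the same way for $q$. Take $i$ such that $\mathcal L_i$ contains a line of $\Pi''$. We go from $p$ to $\pi_i$, then along this line to $B(x_i,1/2)$, and then inside the cylinder of $q$ to $q$. The total length is at most $C(|p-q|+Q)$.\qed

\section{Proof of Lemma~\ref{lem.chain}}\label{app.chain}

\noindent{\bf Rides and gaps.}
The path $\Gamma$ lies in $B(2R)$, and its excess is at most $t'=t+\log R$. Follow $\Gamma$ until it first meets a shallow cylinder, with axis $\ell_1$, at a point $p_1$. Let $q_1$ be the last point of $\Gamma$ in this cylinder, and replace the part between $p_1$ and $q_1$ by a segment. Continue from $q_1$ in the same way with the shallow cylinders not yet used.

Since cylinders are convex, this does not increase the passage time. The new path consists of segments in distinct shallow cylinders with axes $\ell_1,\dots,\ell_N$, which we call \emph{rides}. They are separated by \emph{gaps}, which meet no shallow cylinder except at their endpoints.

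Consider a ride with excess $g$ in a cylinder of class $\theta$, and let $\Delta z$ and $\Delta w$ be its increments. We claim that
\begin{equation}\label{ride}
|\Delta z|\le C(g+1)/\theta^2.
\end{equation}
If $\theta=\min\Theta$, this holds because $|\Delta z|\le4R$. If $\Delta z\le0$, it holds because $|\Delta z|\le g$. In the remaining case the slope exceeds $\theta/2$. A point of a shallow cylinder is within distance $2$ of the axis point of the same height. Therefore
\[
\tfrac12\theta\,\Delta z-4\le|\Delta w|=\sqrt{g^2+2g\,\Delta z},
\]
which implies (\ref{ride}).

\medskip\noindent{\bf Gaps of small excess are short.}
Let $r_0=\sqrt d+2$ and $\Delta=10(r_0+1)/\phi_0$. Put
\[
L=2\Delta\lceil\log^2R\rceil,\qquad\delta=\frac1{2L}.
\]
For $x\in\Z^d\cap B(3R)$, consider the balls $B(x+j\Delta e,r_0)$, where $1\le j\le\lceil\log^2R\rceil$. No steep cylinder meets two of them. So the events that these balls are missed by all steep cylinders are independent, and each has probability at least $c$. With overwhelming probability, for every such $x$ one of the balls is missed. Assume that this holds.

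Suppose that a piece of a gap has length $L$ and excess less than $\delta$. By (\ref{quad}), it stays within transversal distance $1$ of its starting point, and it gains a height of more than $L-1$. Hence it runs for a length of at least $2$ inside one of the missed balls belonging to the lattice point nearest to its start. This part lies outside $\cC$, so the excess is at least $2(\alpha-1)>\delta$, a contradiction. Consequently:
\begin{itemize}
\item[(i)] a gap with excess $g$ has length at most $L(g/\delta+1)$;
\item[(ii)] a gap with excess less than $\delta$ has length less than $L$ and, by (\ref{quad}), transversal increment less than $1$.
\end{itemize}

\medskip\noindent{\bf The number of rides.}
Let $M=\lceil\log R\rceil$. We show that, with overwhelming probability, for every path as above any $M$ consecutive rides and the gaps between them have total excess at least $\delta$.

Suppose that this fails, and relabel the axes of these rides as $\ell_1,\dots,\ell_M$. Let $\theta_i$ be their classes, and let $z_i$ be the height at which the $i$th ride ends. We use (ii), (\ref{ride}) and $L\le\phi_0^{-2}$. With $r=5+\phi_0L\le C\log^2R$, they give
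\begin{equation}\label{step}
|\ell_{i+1}(z_i)-\ell_i(z_i)|\le r,\qquad|z_{i+1}-z_i|\le C\theta_{i+1}^{-2}.
\end{equation}
Let $J_i$ be the interval of the form $[j\theta_i^{-2},(j+1)\theta_i^{-2})$, $j\in\Z$, that contains $z_i$. We bound the expected number of sequences $(\ell_i,J_i)_{i\le M}$ compatible with (\ref{step}) by the Mecke formula, first for fixed classes.

The choice of $(\ell_1,J_1)$ contributes at most $CR^{k+1}$. Given $(\ell_i,J_i)$, put $\psi=\max\{\theta_i,\theta_{i+1}\}$ and divide $J_i$ into $(\psi/\theta_i)^2$ intervals of length $\psi^{-2}$. For $z_i$ in one of them, there are at most $C$ choices of $J_{i+1}$. By (\ref{sine}), the possible lines $\ell_{i+1}$ then have measure at most $C\theta_{i+1}^k\,r^k/\psi$. Since $k\ge2$, this step contributes at most
\[
Cr^k\,\psi\,\theta_{i+1}^k/\theta_i^2\le Cr^k\phi_0\,(\theta_{i+1}/\theta_i)^2.
\]
The ratios telescope to $(\theta_M/\theta_1)^2\le R$. After summing over the classes, the expected number is at most
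\[
R^C\big(Cr^k\phi_0\log R\big)^{M-1}\le R^C(C/\log R)^{M-1}.
\]
This is smaller than any power of $R$, as required. Dividing the rides into consecutive blocks of $M$, we conclude that
\[
N\le M(t'/\delta+1).
\]

\medskip\noindent{\bf The chain.}
Replace $p_i$ and $q_i$ by the points of $\ell_i$ with the same heights, and replace the starting point of $\Gamma$ by $o$. Let $n_i$ be $1$ plus the excess of the $i$th ride, and let $m_i$ be $1$ plus the excess of the $i$th gap. By (\ref{ride}) and (i), conditions (\ref{chain}) hold as soon as $P\ge CL^2$. The sum of these numbers is at most
\[
t'+2N+1\le CL(\log R)^2\,t\le CL^2t.
\]
Since $L$ is bounded by a power of $\log R$, the lemma holds for large enough $C_2$.\qed

\begin{thebibliography}{99}

\bibitem{AK} D.~J. Aldous and W.~S. Kendall (2008). Short-length routes in low-cost networks via Poisson line patterns. \emph{Adv. Appl. Probab.} {\bf 40}, 1--21.

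\bibitem{vdB} J. van den Berg (1996). A note on disjoint-occurrence inequalities for marked Poisson point processes. \emph{J. Appl. Probab.} {\bf 33}, 420--426.

\bibitem{Bis} M. Biskup (2004). On the scaling of the chemical distance in long-range percolation models. \emph{Ann. Probab.} {\bf 32}, 2938--2977.

\bibitem{BT} E.~I. Broman and J. Tykesson (2016). Connectedness of Poisson cylinders in Euclidean space. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 52}, 102--126.

\bibitem{CD} S. Chatterjee and P.~S. Dey (2016). Multiple phase transitions in long-range first-passage percolation on square lattices. \emph{Comm. Pure Appl. Math.} {\bf 69}, 203--256.

\bibitem{HF} O. Hallatschek and D.~S. Fisher (2014). Acceleration of evolutionary spread by long-range dispersal. \emph{Proc. Natl. Acad. Sci. USA} {\bf 111}, E4911--E4919.

\bibitem{HLP} M. Hil\'ario, X. Li and P. Panov (2019). Shape theorem and surface fluctuation for Poisson cylinders. \emph{Electron. Commun. Probab.} {\bf 24}.

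\bibitem{Ken11} W.~S. Kendall (2011). Geodesics and flows in a Poissonian city. \emph{Ann. Appl. Probab.} {\bf 21}, 801--842.

\bibitem{Ken17} W.~S. Kendall (2017). From random lines to metric spaces. \emph{Ann. Probab.} {\bf 45}, 469--517.

\bibitem{LP} G. Last and M. Penrose (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem{TW} J. Tykesson and D. Windisch (2012). Percolation in the vacant set of Poisson cylinders. \emph{Probab. Theory Related Fields} {\bf 154}, 165--191.

\bibitem{VGS} F. Voss, C. Gloaguen and V. Schmidt (2009). Scaling limits for shortest path lengths along the edges of stationary tessellations. Supplementary material. arXiv:0912.4516.

\end{thebibliography}
\end{document}
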